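# Bi-orthogonality at All KP Times: Calogero–Moser Wave Functions, General Weights, and the Laguerre Product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kasman, Milson and Gekhtman proved that a KP wave function from the adelic Grassmannian ${\rm Gr}^{\rm ad}$, taken at $t_2=-\frac12$ and $t_3=t_4=\dots=0$, generates a sequence which is almost bi-orthogonal for the Hermite product. We remove the restriction on the times. The Gaussian may be replaced by a general exponentially decaying analytic weight, whose cumulants determine the times, and every finite nonzero choice of higher times is obtained in this way. The dual functions are explicit, and the banded matrix of products does not depend on the times. In particular, Wronskians of Appell polynomials are exactly bi-orthogonal to their duals, with the normalized norms of the exceptional Hermites. The same antiderivative formula works outside ${\rm Gr}^{\rm ad}$ and gives almost bi-orthogonality of Bessel-type wave functions for the Laguerre product. Finally, in the scalar case with finitely many times, we show that the generated functions are eigenfunctions of a differential operator, or of a banded difference operator, exactly when the Calogero–Moser matrix $Z$ is nilpotent.

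## 1 Introduction

Let $\omega$ be an analytic, exponentially decaying probability density, let $M(z)=\int e^{xz}\omega(x)\,dx$, and define the Appell polynomials $h_n$ by $e^{xz}/M(z)=\sum h_n(x)z^n$. Translating the variable of integration gives
$$
\int_{-\infty}^{\infty}\omega(x-w)\,\frac{e^{xz}}{M(z)}\,dx=e^{wz}.\tag{1.1}
$$
Comparing Taylor coefficients yields the classical fact that the $h_n$ are bi-orthogonal to the derivatives of $\omega$. For the Gaussian, Rodrigues' formula turns this into the orthogonality of the Hermite polynomials.

The function $e^{xz}/M(z)$ is the trivial KP wave function $e^{xz+P(z)}$, with times given by $P(z)=\sum t_nz^n=-\log M(z)$. The Gaussian corresponds to $P_{\rm H}(z)=-z^2/2$. For this one choice of times, Kasman, Milson and Gekhtman [14] showed that the trivial wave function can be replaced by the wave function $\psi_{\mathcal X}$ of any Calogero–Moser matrices $\mathcal X$:
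$$
\frac1{\sqrt{2\pi}}\int_{-\infty}^{\infty}\psi_{\mathcal X^\flat}(x,P_{\rm H},w)^\top\,\psi_{\mathcal X}(x,P_{\rm H},z)\,e^{-x^2/2}\,dx=\psi_{\mathcal X}(w,0,z).\tag{1.2}
$$
Here $\flat$ is the bispectral involution. After denominators are cleared, (1.2) says that two sequences of Taylor coefficients have a banded matrix of products, which is the meaning of *almost bi-orthogonal*. The exceptional Hermites, whose generating functions were identified in [12], are the diagonal case.

The concluding section of [14] asks about three things: nonzero $t_n$ with $n\ge3$, KP solutions outside ${\rm Gr}^{\rm ad}$, and operators having these sequences as eigenfunctions. We address all three.

* **Higher times.** Theorem 5.1, the main result, is a common generalization of (1.1) and (1.2). It holds in every spin rank, for every polynomial $P$ of degree at least two, and for weights with infinitely many nonzero times. Its right-hand side is always $\psi_{\mathcal X}(w,0,z)$.
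* **Other solutions.** Theorem 6.2 is the analogue of (1.2) for Bessel-type wave functions and the Laguerre product.
* **Operators.** Theorem 7.2 gives a necessary and sufficient condition for eigenvalue equations.

Several earlier results are close to these. For the trivial wave function and polynomial $P$, the multiple orthogonality of the $h_n$ is known [5, 11, 15]. Wronskians of Appell polynomials were studied algebraically in [3]. Orthogonality of exceptional Hermites along complex contours is due to [10]. Feigin, Hallnäs and Veselov [6] proved a Gaussian identity of the same shape as (1.2) for Baker–Akhiezer functions of hyperplane arrangements. Our method, which is to extract an explicit antiderivative from the commutator relation, is taken from [14]. The new ingredients are a matrix companion $\eta$ of the weight and a version of the antiderivative formula which does not refer to exponentials.

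## 2 Background

### 2.1 Calogero–Moser matrices and KP wave functions

Let $\mathcal{CM}_{N,r}$ be the set of tuples $\mathcal X=(X,Z,A,B)$, with $X,Z$ of size $N\times N$ and $A,B$ of size $N\times r$, such that
$$[X,Z]=I+BA^\top.$$
Scalars added to matrices stand for multiples of the identity. We record the KP times in the function $P(z)=\sum_{n\geq1} t_nz^n$, where $t_1$ only shifts $x$, and put
$$
Y=X-P'(Z),\qquad T(x)=(x-Y)^{-1},\qquad \tau(x)=\det(x-Y).
$$
The wave function of $\mathcal X$ is
$$
\psi_{\mathcal X}(x,P,z)=\bigl(I_r+A^\top T(x)(z-Z)^{-1}B\bigr)e^{xz+P(z)}.\tag{2.1}
$$
For $r=1$ these are the wave functions of ${\rm Gr}^{\rm ad}$ [17, 18]. For $r>1$ see [2]. The bispectral involution is $\mathcal X^\flat=(Z^\top,X^\top,B,A)$.

### 2.2 Partitions and Wronskians

Write $e^{xz+P(z)}=\sum h_n(x)z^n$. Let $\lambda$ be a partition of $N$, padded with zeros to length $N$, and let $k_i=N+\lambda_i-i$. There is a tuple $\mathcal X_\lambda\in\mathcal{CM}_{N,1}$, with $X$ and $Z$ nilpotent, such that at all times
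$$
z^N\psi_{\mathcal X_\lambda}(x,P,z)=\frac{{\rm Wr}\bigl(h_{k_1},\dots,h_{k_N},e^{xz+P(z)}\bigr)}{{\rm Wr}(h_{k_1},\dots,h_{k_N})}.\tag{2.2}
$$
See [18, 16] and [14, Section 2].

## 3 Notation and terminology

### 3.1 The matrix of products

Let $p(w)=\det(w-X)$ and $q(z)=\det(z-Z)$. Define $r\times r$ matrices $c_{ij}$ and $\Omega_{mn}$ by
$$
p(w)q(z)\psi_{\mathcal X}(w,0,z)=e^{wz}\sum_{i,j=0}^Nc_{ij}w^iz^j=\sum_{m,n\ge0}\Omega_{mn}w^mz^n .\tag{3.1}
$$
Then $\Omega_{mn}=\sum_k c_{m-k,n-k}/k!$. This vanishes unless $m-n$ lies in
$$\mathcal B_{\mathcal X}=\{i-j\mid c_{ij}\ne0\}\subseteq\{-N,\dots,N\}.$$
Up to the factor $\sqrt{2\pi}$, the matrix $\Omega$ is the matrix of Hermite products found in [14].

### 3.2 Weights and their KP times

Odd-degree and complex $P$ require contours other than the real line, so we use the following definition.

**Definition 3.1.** Let $\rho,\delta>0$. A *weight* $\omega$ consists of finitely many rays $\gamma_j$, oriented away from $0$, and functions $\omega_j$ holomorphic on the $\delta$-neighbourhood $U_j$ of $\gamma_j$, such that

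1. $|\omega_j(x)|\le Ce^{-\rho|x|}$ on $U_j$;
2. $\sum_j\omega_j(x)=0$ for $|x|<\delta$;
3. the function $M(z)=\sum_j\int_{\gamma_j}e^{xz}\omega_j(x)\,dx$, defined for $|z|<\rho$, satisfies $M(0)=1$.

The *times* of $\omega$ are given by $P=-\log M$, so that $e^P=1/M$ and $P'=-M'/M$. The weight is *admissible* for $\mathcal X$ if the eigenvalues of $Z$ lie in $|z|<\rho$ and are not zeros of $M$.

For an admissible weight, $P'(Z)$ and (2.1) are well defined. If $Z$ is nilpotent, every weight is admissible.

A density $\omega$ on $\mathbb R$ which is holomorphic and exponentially decaying in a horizontal strip is a weight: put $\omega$ on the positive ray and $-\omega$ on the negative ray. Then $-n!\,t_n$ is its $n$-th cumulant. For instance, $\frac14{\rm sech}^2(x/2)$ has $M(z)=\pi z/\sin\pi z$, and all of its even times are nonzero.

We suppress the index $j$ where possible. For a family $F=(F_j)$, the symbol $\int F\,dx$ means $\sum_j\int_{\gamma_j'}F_j\,dx$. The paths $\gamma'_j$ start at a common point $x_0$ with $|x_0|<\delta/2$, stay within distance $\delta/2$ of $\gamma_j$, avoid the zeros of $\tau$, and eventually coincide with $\gamma_j$.

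By Cauchy's theorem and conditions 1 and 2, the integral defining $M$ is unchanged when the common starting point is moved and the paths are translated within the $U_j$. Hence
$$
\int\omega(x-w)e^{xz+P(z)}dx=e^{wz}\qquad(|w|<\delta/2,\ |z|<\rho,\ M(z)\ne0).\tag{3.2}
$$

**Lemma 3.2.** *Let $\omega$ be admissible for $\mathcal X$. For $x\in U_j$ put*
$$
\eta_j(x)=-\int_x^{\infty}e^{(s-x)Z}\bigl(s+P'(Z)\bigr)\omega_j(s)\,ds,
$$
*integrating parallel to $\gamma_j$. Then $\eta_j$ is holomorphic, commutes with $Z$, is $O\bigl((1+|x|)e^{-\rho|x|}\bigr)$, and satisfies*
$$
\eta_j'+\eta_jZ=\bigl(x+P'(Z)\bigr)\omega_j.\tag{3.3}
$$
*It is the only solution of (3.3) with this decay. Moreover, $\sum_j\eta_j(x)=0$ for $|x|<\delta$.*

*Proof.* Choose $\rho'$ strictly between the spectral radius of $Z$ and $\rho$, so that $\|e^{sZ}\|\le Ce^{\rho'|s|}$ for all $s\in\mathbb C$. On the path of integration, $|s|\ge|x|+|s-x|-2\delta$. These two estimates give convergence, holomorphy and the stated decay. Differentiation gives (3.3).

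Two solutions of (3.3) differ by $C_0e^{-xZ}$ with $C_0$ constant. If both have the stated decay, multiplying the difference by $e^{xZ}$ and letting $x\to\infty$ gives $C_0=0$.

Finally, $\sum_j\eta_j$ solves the homogeneous equation for $|x|<\delta$, and
$$\sum_j\eta_j(0)=-\bigl(M'(Z)+P'(Z)M(Z)\bigr)=0.\qquad\blacksquare$$

### 3.3 Every finite set of times comes from a weight

**Lemma 3.3.** *Let $P$ be a complex polynomial of degree $d+1\ge2$ with $P(0)=0$. There is a weight with times $P$ which is admissible for every $\mathcal X$. It satisfies*
$$
\bigl(x+P'(-\partial_x)\bigr)\omega=0,\qquad \eta=\Delta(-\partial_x)\,\omega,\tag{3.4}
$$
*where $\Delta(\zeta)=(P'(\zeta)-P'(Z))(\zeta-Z)^{-1}$ is a matrix polynomial of degree $d-1$.*

*Proof.* Let $\epsilon_0,\dots,\epsilon_d$ be the unit complex numbers with $t_{d+1}\epsilon_j^{d+1}<0$. The function $e^{-P}$ decays faster than any exponential in half-strips with directions $\epsilon_je^{\pm i\pi/(d+1)}$. For $c\ge0$, let $C_j(c)$ come in from infinity along $c\epsilon_j+\epsilon_je^{-i\pi/(d+1)}[0,\infty)$ and leave along $c\epsilon_j+\epsilon_je^{i\pi/(d+1)}[0,\infty)$. Put
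$$
\gamma_j=\bar\epsilon_j[0,\infty),\qquad\omega_j(x)=\frac1{2\pi i}\int_{C_j(c)}e^{-x\zeta-P(\zeta)}\,d\zeta .
$$
These functions are entire and do not depend on $c$.

For $c=0$ the rays of the contours cancel in pairs, so $\sum\omega_j=0$. On $C_j(c)$ we have ${\rm Re}(\bar\epsilon_j\zeta)\ge c$, so $\omega_j=O(e^{-c|x|})$ on $U_j$ for every $c$. For $|z|<c$, Fubini's theorem gives
$$
M(z)=\frac1{2\pi i}\sum_j\int_{C_j(c)}\frac{e^{-P(\zeta)}}{\zeta-z}\,d\zeta=e^{-P(z)}.
$$
The last step is Cauchy's formula: the $C_j(c)$ form the positively oriented boundary of a region which contains $z$ and whose ends are half-strips of decay. Since $\rho$ is arbitrary and $M$ has no zeros, the weight is always admissible.

Integrating $\partial_\zeta e^{-x\zeta-P(\zeta)}$ over $C_j(c)$ gives the first equation in (3.4). It follows that
$$(\partial_x+Z)\Delta(-\partial_x)\omega=\bigl(P'(Z)-P'(-\partial_x)\bigr)\omega=\bigl(x+P'(Z)\bigr)\omega.$$
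The derivatives of $\omega$ also decay faster than any exponential, so the uniqueness in Lemma 3.2 gives the second equation. $\blacksquare$

## 4 Integrating a wave function against its dual with respect to $x$

The following identity will be used with $\kappa=0$ in this section and with general $\kappa$ in Section 6.

**Lemma 4.1.** *Suppose that $\kappa\in\mathbb C$ and constant matrices $Y,Z,\sigma,A,B$ satisfy*
$$[Y,Z]=I+2\kappa\sigma+BA^\top,\qquad\kappa(\sigma Y+Y\sigma)=0,$$
*and let $T=(x-Y)^{-1}$. Suppose that scalar functions $E,\phi$, an $N\times r$ function $u$, and $r\times N$ functions $v,\chi$ satisfy*
$$
u'+\frac\kappa x(\sigma+I)u-Zu=EB,\tag{4.1}
$$
$$
v'+\frac\kappa xv(\sigma-I)+vZ+\chi\,(x-Y)=\phi A^\top.\tag{4.2}
$$
*Then*
$$
(\phi+vTB)(E+A^\top Tu)=\phi E+\chi u+(vTu)'.
$$

*Proof.* We have $T[Y,Z]T=TZ-ZT$. Multiplying $\kappa(\sigma T^{-1}+T^{-1}\sigma)=2\kappa x\sigma$ by $T$ on both sides gives $2\kappa T\sigma T=\frac\kappa x(T\sigma+\sigma T)$. Therefore
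$$
TBA^\top T=TZ-ZT-T^2-\frac\kappa x(T\sigma+\sigma T).\tag{4.3}
$$
The product in the statement is the sum of $\phi E$, $v(TBA^\top T)u$, and the two terms
$$
\begin{aligned}
(\phi A^\top)Tu&=v'Tu+\tfrac\kappa xv(\sigma T-T)u+vZTu+\chi u,\\
vT(EB)&=vTu'+\tfrac\kappa xv(T\sigma+T)u-vTZu.
\end{aligned}
$$
After substituting (4.3), all terms containing $Z$ or $\kappa$ cancel. What remains is $\phi E+\chi u+v'Tu-vT^2u+vTu'$, and $T'=-T^2$. $\blacksquare$

**Definition 4.2.** For $\omega$ admissible for $\mathcal X$, the *dual wave function* is
$$
\Phi_{\mathcal X}(x,w)=\omega(x-w)I_r-A^\top(w-X)^{-1}\,\eta(x-w)\,T(x)B .
$$

**Theorem 4.3.** *Let $P$ be the times of $\omega$, and write $E=e^{xz+P(z)}$, $S=(w-X)^{-1}$ and $R=(z-Z)^{-1}$. Then*
$$
\Phi_{\mathcal X}(x,w)\,\psi_{\mathcal X}(x,P,z)=\omega(x-w)E\,\bigl(I_r+A^\top SRB\bigr)-\frac{\partial}{\partial x}\Bigl(E\,A^\top S\,\eta(x-w)\,T(x)RB\Bigr).\tag{4.4}
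$$
*In particular, every residue of this product in $x$ is zero.*

*Proof.* Since $P'(Z)$ commutes with $Z$, we have $[Y,Z]=I+BA^\top$. Apply Lemma 4.1 with $\kappa=0$ and
$$
u=ERB,\qquad\phi=\omega(x-w),\qquad v=-A^\top S\,\eta(x-w),\qquad\chi=\phi A^\top S .
$$
Equation (4.1) holds because $E'=zE$. For (4.2), use (3.3) and the identity $x-w+P'(Z)=(x-Y)-(w-X)$:
$$
v'+vZ=-\phi A^\top S\bigl(x-w+P'(Z)\bigr)=\phi A^\top-\chi\,(x-Y).
$$
The conclusion of the lemma is (4.4). Its first term is holomorphic in $x$, and its second is the derivative of a meromorphic function. $\blacksquare$

## 5 Bi-orthogonality at all times

### 5.1 Almost bi-orthogonal sequences

Define $r\times r$ functions $F_m$ and $g_n$ by the expansions at $w=0$ and $z=0$
$$
p(w)\Phi_{\mathcal X}(x,w)=\sum_{m\ge0}F_m(x)w^m,\qquad q(z)\psi_{\mathcal X}(x,P,z)=\sum_{n\ge0}g_n(x)z^n .
$$
Each $\tau g_n$ is a polynomial.

**Theorem 5.1.** *Let $\mathcal X\in\mathcal{CM}_{N,r}$, and let $\omega$ be an admissible weight with times $P$. For $|w|<\delta/2$ and $|z|<\rho$ with $p(w)q(z)M(z)\neq0$, and for every choice of paths,*
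$$
\int\Phi_{\mathcal X}(x,w)\,\psi_{\mathcal X}(x,P,z)\,dx=\psi_{\mathcal X}(w,0,z).\tag{5.1}
$$
*Consequently*
$$
\int F_m(x)g_n(x)\,dx=\Omega_{mn}.
$$
*These products do not depend on the weight or on the times. They vanish when $m-n\notin\mathcal B_{\mathcal X}$, and in particular when $|m-n|>N$.*

*Proof.* Integrate (4.4). By (3.2), the first term contributes $e^{wz}(I_r+A^\top SRB)=\psi_{\mathcal X}(w,0,z)$.

The second term contributes only boundary values. Those at infinity vanish by the decay in Lemma 3.2, because $|z|<\rho$. Those at $x_0$ add up to zero because $\sum_j\eta_j(x_0-w)=0$. This proves (5.1).

After multiplication by $p(w)q(z)$, the integrand is holomorphic in $(w,z)$ on a small polydisc about the origin. There it is uniformly $O(e^{-\rho|x|/2})$ along the paths. Taylor coefficients may therefore be taken under the integral sign, and (3.1) finishes the proof. $\blacksquare$

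**Remark 5.2.** For $P=P_{\rm H}$ we have $\omega=e^{-x^2/2}/\sqrt{2\pi}$ and $\Delta=-I$, so $\eta=-\omega I$. Hence
$$
\Phi_{\mathcal X}(x,w)=\omega(x)\,e^{xw-w^2/2}\bigl(I_r+A^\top(w-X)^{-1}(x-X-Z)^{-1}B\bigr)=\omega(x)\,\psi_{\mathcal X^\flat}(x,P_{\rm H},w)^\top .
$$
Thus (1.2), including its spin version, is the Gaussian case of (5.1). The appearance of the wave function at time zero, which [14] points to as unexplained, is not special to the Gaussian. The matrix of products is constant along the KP flows.

### 5.2 Finitely many times

**Corollary 5.3.** *Let $P$ be any polynomial of degree $d+1\ge2$ with $P(0)=0$, and let $\omega$ be the weight of Lemma 3.3. For every $\mathcal X\in\mathcal{CM}_{N,r}$ there are matrix polynomials $a_{mk}$ with*
$$
F_m=\frac1\tau\sum_{k=0}^{d-1}a_{mk}\,\omega^{(k)}.\tag{5.2}
$$
*The polynomials $\tilde g_n=\tau g_n$ therefore satisfy*
$$
\sum_{k=0}^{d-1}\int a_{mk}(x)\,\tilde g_n(x)\,\frac{\omega^{(k)}(x)}{\tau(x)^2}\,dx=\Omega_{mn}.
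$$

*Proof.* By Definition 4.2 and (3.4), $\tau F_m$ is a finite combination of derivatives of $\omega$ with polynomial coefficients. The differential equation in (3.4) has order $d$ and constant leading coefficient. It therefore eliminates all derivatives of order $d$ or more without introducing denominators. $\blacksquare$

So $d$ weights replace the single weight $e^{-x^2/2}/\tau^2$, in the manner of multiple orthogonal polynomials. Proposition 7.4 shows that, for $r=1$, the $F_m$ are the only functions of the form (5.2) with these products.

### 5.3 Wronskians of Appell polynomials

**Corollary 5.4.** *Let $\omega$ be any weight, $h_n$ its Appell polynomials, and $\lambda$ any partition. The functions*
$$
g_n=\frac{{\rm Wr}(h_{k_1},\dots,h_{k_N},h_n)}{{\rm Wr}(h_{k_1},\dots,h_{k_N})}\tag{5.3}
$$
*and the dual functions $F_m$ of $\mathcal X_\lambda$ are bi-orthogonal:*
$$
\int F_mg_n\,dx=\frac{\delta_{mn}}{n!}\prod_{i=1}^N(n-k_i).
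$$

*Proof.* The weight is admissible because $Z$ is nilpotent, and (2.2) gives (5.3). At $P=0$ we have $h_n=x^n/n!$, and the quotient (5.3) equals $x^{n-N}\prod_i(n-k_i)/n!$. Since $p(w)=w^N$, the series (3.1) is $\sum_n(wz)^n\prod_i(n-k_i)/n!$. Now apply Theorem 5.1. $\blacksquare$

The numerator in (5.3) has degree $n$, except that it vanishes for $n=k_1,\dots,k_N$. For polynomial $P$ these families are thus multiple-orthogonal versions of the exceptional Hermite polynomials, with the same missing degrees.

### 5.4 Airy example

Let $P=-z^3/3$ and $\epsilon=e^{2\pi i/3}$. Lemma 3.3 gives $\omega_j(x)=\epsilon^j{\rm Ai}(\epsilon^jx)$ on $\gamma_j=\epsilon^{-j}[0,\infty)$.

Take $N=r=1$ and $\mathcal X=(a,b,-1,1)$. Then $\tau=x-a-b^2$ and $\eta=\omega'-b\omega$, so
$$
\sum g_nz^n=\Bigl(z-b-\frac1\tau\Bigr)e^{xz-z^3/3},\qquad
\sum F_mw^m=(w-a)\omega(x-w)+\frac{\omega'(x-w)-b\,\omega(x-w)}{\tau}.
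$$
The products are generated by $\bigl((w-a)(z-b)-1\bigr)e^{wz}$. The matrix is tridiagonal, with
$$\Omega_{nn}=\frac{n+ab-1}{n!},\qquad\Omega_{n,n+1}=-\frac a{n!},\qquad\Omega_{n+1,n}=-\frac b{n!}.$$
As a check, the equation $\omega''=x\omega$ gives $F_0g_0=(ab-1)\omega+(\eta/\tau)'$, whose integral is $ab-1$.

## 6 Bessel wave functions and the Laguerre product

Fix $\alpha\in\mathbb C\setminus\mathbb Z$ and put $\kappa=\alpha+\frac12$. In this section $e^{xz}$ is replaced by the Bessel function
$$
E(x,z)=\sum_{k\ge0}\frac{(xz/2)^{2k}}{k!\,(\alpha+1)_k},\qquad E''+\frac{2\kappa}xE'=z^2E .
$$
Let $\mu=x^{2\kappa}e^{-x^2/2}$, with the principal branch in the upper half-plane. For small $\varepsilon>0$ define
$$
\langle f,g\rangle_{\rm L}=\frac1{c_\alpha}\int_{\mathbb R+i\varepsilon}f^\top g\,\mu\,dx,\qquad c_\alpha=\int_{\mathbb R+i\varepsilon}\mu\,dx=(1-e^{2\pi i\alpha})\,2^\alpha\,\Gamma(\alpha+1)\ne0 .
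$$
Suppose $\alpha>-1$ and $f,g$ are even rational functions without real poles. In the variable $\xi=x^2/2$, this is then the usual Laguerre product $\Gamma(\alpha+1)^{-1}\int_0^\infty f^\top g\,\xi^\alpha e^{-\xi}d\xi$.

**Definition 6.1.** Let $\sigma={\rm diag}(I_{N_0},-I_{N_1})$. A tuple $\mathcal X=(X,Z,A,B)$ is of *Bessel type* if $X$ and $Z$ anticommute with $\sigma$, $\sigma A=A$, $\sigma B=B$, and
$$[X,Z]=I+2\kappa\sigma+BA^\top.$$
Its wave function at $t_2=y$ is
$$
\Psi_{\mathcal X}(x,y,z)=e^{yz^2}\Bigl(I_r+A^\top(x+2yZ-X)^{-1}(\partial_x+Z)(z^2-Z^2)^{-1}B\Bigr)E(x,z).
$$

The tuple $\mathcal X^\flat=(Z^\top,X^\top,B,A)$ is again of Bessel type. Up to conventions, these matrices are the data for the cyclic quiver with two vertices from which Chalykh and Silantyev [4] construct solutions of their spherical KP hierarchy. That work was motivated by the Darboux transforms of Bessel wave functions in [1]. We use no result from either paper. For $\kappa\notin\mathbb Z$ the function $E$ grows like $x^{-\kappa}e^{xz}$, so we have left ${\rm Gr}^{\rm ad}$.

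Let $p(w)$ and $q(z)$ now denote the determinants of the upper $N_0\times N_0$ blocks of the block diagonal matrices $w^2-X^2$ and $z^2-Z^2$. The last $N_1$ rows of $A$ and $B$ vanish, so these determinants clear the poles in $w$ and $z$. We may therefore write
$$
p(w)\Psi_{\mathcal X^\flat}(x,-\tfrac12,w)=\sum_m f_m(x)w^{2m},\qquad q(z)\Psi_{\mathcal X}(x,-\tfrac12,z)=\sum_n g_n(x)z^{2n}.
$$
The $f_m$ and $g_n$ are even rational functions of $x$.

**Theorem 6.2.** *For every $\mathcal X$ of Bessel type,*
$$
\bigl\langle\Psi_{\mathcal X^\flat}(x,-\tfrac12,w),\ \Psi_{\mathcal X}(x,-\tfrac12,z)\bigr\rangle_{\rm L}=\Psi_{\mathcal X}(w,0,z).
$$
*Hence $\langle f_m,g_n\rangle_{\rm L}$ is the coefficient of $w^{2m}z^{2n}$ in $p(w)q(z)\Psi_{\mathcal X}(w,0,z)$. It vanishes when $|m-n|>N_0$.*

*Proof.* Write $E=E(x,z)$, $\tilde E=E(x,w)$, $S=(w^2-X^2)^{-1}$, $R=(z^2-Z^2)^{-1}$, $Y=X+Z$ and $T=(x-Y)^{-1}$. Put
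$$u=(E'+EZ)RB,\qquad v_0=A^\top S(\tilde E'+\tilde EX).$$
Then
$$\Psi_{\mathcal X}(x,-\tfrac12,z)=e^{-z^2/2}(E+A^\top Tu),\qquad\Psi_{\mathcal X^\flat}(x,-\tfrac12,w)^\top=e^{-w^2/2}(\tilde E+v_0TB).$$

We first check the hypotheses of Lemma 4.1. Since $(\sigma+I)u=2E'RB$, Bessel's equation gives (4.1). In the same way,
$$v_0'+\frac\kappa xv_0(\sigma+I)-v_0X=\tilde EA^\top.$$
As $\mu'=(2\kappa/x-x)\mu$, equation (4.2) holds with $v=\chi=\mu v_0$ and $\phi=\mu\tilde E$. The lemma gives
$$
\mu(\tilde E+v_0TB)(E+A^\top Tu)=\mu(\tilde EE+v_0u)+(\mu v_0Tu)' .
$$
The last term integrates to zero. Also $A^\top\Xi B=0$ whenever $\Xi$ anticommutes with $\sigma$, so
$$
v_0u=A^\top S\bigl(\tilde E'E'+\tilde EE\,XZ\bigr)RB .
$$

Two scalar integrals remain, both forms of Weber's exponential integral:
$$
\langle\tilde E,E\rangle_{\rm L}=e^{(w^2+z^2)/2}E(w,z),\qquad\langle\tilde E',E'\rangle_{\rm L}=e^{(w^2+z^2)/2}\,w\partial_wE(w,z).\tag{6.1}
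$$
To verify them on our contour, put $b=\alpha+1$. Integration by parts gives $\langle1,x^{2k}\rangle_{\rm L}=2^k(b)_k$. Comparing coefficients of $(w^2/2)^m(z^2/2)^n$ reduces the first formula to the Chu–Vandermonde identity
$$
\frac{(b)_{m+n}}{m!\,n!\,(b)_m(b)_n}=\sum_k\frac1{(m-k)!\,(n-k)!\,k!\,(b)_k}.
$$
The second formula follows from the first with $\alpha$ replaced by $\alpha+1$. Indeed $c_{\alpha+1}=2b\,c_\alpha$ and $E'=\frac{xz^2}{2b}E_{\alpha+1}$, where $E_{\alpha+1}$ is $E$ with the shifted parameter.

By (6.1), the product in the theorem equals
$$
\bigl(I_r+A^\top S(w\partial_w+XZ)RB\bigr)E(w,z).\tag{6.2}
$$
Now substitute $(w-X)^{-1}=S(w+X)$ in the definition of $\Psi_{\mathcal X}(w,0,z)$ and drop the terms which anticommute with $\sigma$. The result is again (6.2).

Finally, $p(w)q(z)$ times (6.2) is a sum of monomials $w^{2i}z^{2j}$ with $0\le i,j\le N_0$, each multiplied by a power series in $w^2z^2$. Gaussian decay allows Taylor coefficients to be taken under the integral sign, and the band condition follows. $\blacksquare$

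**Remark 6.3.** If $X+Z$ is invertible, the theorem also holds for $\alpha=0,1,2,\dots$. One integrates along a path from $0$ to $+\infty$ which avoids the poles, and normalizes so that $\langle1,1\rangle_{\rm L}=1$. The moments are unchanged, and the boundary term at $0$ vanishes because $\mu(0)=0$.

### 6.1 Laguerre example

For $N_0=N_1=r=1$ and arbitrary $s,t$, take
$$
X=\begin{bmatrix}0&s\\st-2\alpha&0\end{bmatrix},\quad Z=\begin{bmatrix}0&1\\t&0\end{bmatrix},\quad A=\begin{bmatrix}-2\\0\end{bmatrix},\quad B=\begin{bmatrix}1\\0\end{bmatrix}.
$$
The matrix of products is tridiagonal, with generating function
$$\Bigl(\bigl(w^2-s(st-2\alpha)\bigr)(z^2-t)-2st-2w\partial_w\Bigr)E(w,z).$$

At $s=t=0$ it is diagonal, and both sequences are generated by $e^{-z^2/2}\bigl(z^2E-2xE'/(x^2+2\alpha)\bigr)$. In terms of $\xi=x^2/2$, the function $(\xi+\alpha)g_n$ is a multiple of $(\xi+\alpha+1)L^{(\alpha)}_{n-1}(\xi)-L^{(\alpha)}_{n-2}(\xi)$. These are the exceptional $X_1$-Laguerre polynomials of [7], and Theorem 6.2 returns their norms:
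$$\langle g_m,g_n\rangle_{\rm L}=\delta_{mn}\,\frac{4n(n+\alpha-1)}{4^n\,n!\,(\alpha+1)_n}.$$

## 7 Eigenvalue equations

We return to the functions $g_n$ of Section 5, with $r=1$, $N\geq1$ and $P$ a polynomial of degree $d+1\ge2$. Let $\partial=d/dx$ and let $\mathcal A=\mathbb C[x,\partial]$ be the Weyl algebra. All differential operators below have rational coefficients, and $h_n=g_n=0$ for $n<0$.

The generating function of the $h_n$ gives $\partial h_n=h_{n-1}$ and $(x+P'(\partial))h_n=(n+1)h_{n+1}$. Thus the operator $H=(x+P'(\partial))\partial$, of order $d+1$, satisfies $Hh_n=nh_n$. We use three elementary facts.

* **(F1)** Each $G\in\mathcal A$ acts by a finite sum $Gh_n=\sum_jc_j(n)h_{n+j}$ with polynomials $c_j$. This holds because $\partial$ and $x+P'(\partial)$ generate $\mathcal A$.
* **(F2)** A differential operator which annihilates infinitely many $h_n$ is zero.
* **(F3)** A differential operator which preserves $\mathbb C[x]$ lies in $\mathcal A$. To see this, apply it successively to $1,x,x^2,\dots$.

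Let $Q$ be the adjugate matrix of $\partial-Z$, and define monic operators of order $N$ by
$$
K=q(\partial)+A^\top TQB,\qquad K^\dagger=q(\partial)-A^\top QTB,
$$
where products are compositions. By (2.1), $g_n=Kh_n$. Also $K=q(\partial)+O(1/x)$ as $x\to\infty$.

**Lemma 7.1.**

1. *For a polynomial $\theta(x)$, we have $K^\dagger\theta K=q(\partial)\theta q(\partial)+A^\top Q\,\theta'T\,QB$. In particular $K^\dagger K=q(\partial)^2$, and $K^\dagger\theta K\in\mathcal A$ if $\tau$ divides $\theta'$.*
2. *If $D$ is a differential operator with $K^\dagger D\in\mathcal A$, then $Dq(\partial)^J=KG$ for some $J\geq0$ and $G\in\mathcal A$.*
3. *Suppose $KG=LK\partial^J$ for a differential operator $L$, some $J\geq 0$ and some $G\in\mathcal A$. If the part of $G$ of highest degree in $x$ is $cx^\ell\partial^k$ with $c\ne0$ and $\ell\ge1$, then $Z$ is nilpotent and $\ker K\subset\mathbb C[x]$.*

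*Proof.* (1) Since $q(\partial)=Q(\partial-Z)=(\partial-Z)Q$,
$$
K^\dagger\theta K=q(\partial)\theta q(\partial)+A^\top Q\bigl[(\partial-Z)\theta T-\theta T(\partial-Z)-\theta\,TBA^\top T\bigr]QB .
$$
By (4.3) with $\kappa=0$, the bracket equals $(\theta T)'+\theta T^2=\theta'T$.

(2) Let $W=K^\dagger D$ and $q=q(\partial)$. Taking a commutator with $q$ lowers the degree in $x$. Hence
$$Wq^J=\sum_i\binom Jiq^{J-i}(-{\rm ad}\,q)^iW$$
has the form $q^2G$ with $G\in\mathcal A$ once $J\ge\deg_xW+2$. By (1), $K^\dagger Dq^J=K^\dagger KG$. The ring of differential operators has no zero divisors, so $K^\dagger$ cancels.

(3) By (1), $\ker K\subseteq\ker q(\partial)^2$, so $\ker K$ consists of exponential polynomials. Since $K$ has rational coefficients, $\ker K$ is the direct sum of its intersections with the spaces $\mathbb C[x]e^{\beta x}$.

Suppose that one of these intersections, with $\beta\ne0$, is nonzero, and choose an element $f$ of maximal degree in it. Write $f=\partial^Jf_1$ with $f_1\in\mathbb C[x]e^{\beta x}$ of the same degree. Then $KGf_1=LKf=0$. But the degree of $Gf_1$ exceeds that of $f$ by $\ell$, a contradiction.

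So $\ker K$ has a basis of polynomials of distinct degrees. The Wronskian formula for $K$ then shows that the coefficient of $\partial^{N-j}$ is $O(x^{-j})$. Hence $q(z)=z^N$. $\blacksquare$

**Theorem 7.2.** *The following are equivalent.*

* **(a)** *$Z$ is nilpotent.*
* **(b)** *There are a differential operator $L$ of positive order and constants $\nu_n$ with $Lg_n=\nu_ng_n$ for all $n\ge0$.*
* **(c)** *There are a nonconstant polynomial $\theta$, an integer $J$ and constants $e_{nj}$ with $\theta g_n=\sum_{|j|\le J}e_{nj}g_{n+j}$ for all $n\ge0$.*

*The order of $L$ in* (b) *is a multiple of $d+1$. It can be taken equal to $d+1$ exactly when the $g_n$ are given by (5.3) for some partition $\lambda$.*

*For arbitrary $Z$, and any polynomial $\theta$ with $\tau\mid\theta'$, there is a generalized eigenvalue equation*
$$
\theta(x)\sum_ib_i\,g_{n-i}=\sum_jc_j(n)\,g_{n+j}.\tag{7.1}
$$
*Here both sums are finite, the $c_j$ are polynomials, and $\sum b_iz^i$ is a power of $q(z)$.*

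*Proof.* Parts (1) and (2) of Lemma 7.1, with $D=\theta K$, give $\theta Kq(\partial)^J=KG$. Applying this to $h_n$ and using (F1) gives (7.1).

*(a) implies (c).* If $q=z^N$, the left side of (7.1) has a single term.

*(a) implies (b).* Here $\ker K\subseteq\ker\partial^{2N}$, which is annihilated by $G=\prod_{j=0}^{2N-1}(H-j)$. Right division gives $KG=LK$ for some operator $L$ of positive order. Then $Lg_n=\prod_j(n-j)\,g_n$.

*(b) implies (a).* The operator $W=K^\dagger LK$ satisfies $Wh_n=\nu_nq(\partial)^2h_n$, so $W\in\mathcal A$ by (F3). For $n\ge2N$, the coefficient of $h_{n-2N}$ in $Wh_n$ is $\nu_n$. By (F1), there is a polynomial $\Lambda$ with $\nu_n=\Lambda(n)$ for these $n$. Then (F2) gives $LK=K\Lambda(H)$.

It follows that $L$ has order $(d+1)\ell$, where $\ell=\deg\Lambda\ge1$. The part of $\Lambda(H)$ of highest degree in $x$ is a nonzero multiple of $x^\ell\partial^\ell$, so Lemma 7.1(3) applies with $J=0$.

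*(c) implies (a).* The operator $W=K^\dagger\theta K$ satisfies $Wh_n=\sum_je_{nj}q(\partial)^2h_{n+j}$, so again $W\in\mathcal A$. For $n\ge J+2N$, the coefficient of $h_{n+j-2N}$ in $Wh_n$ is $e_{nj}$ plus a combination of the $e_{nj'}$ with $j'<j$, whose coefficients do not depend on $n$. By (F1) and induction on $j$, we get $e_{nj}=e_j(n)$ for these $n$, with polynomials $e_j$.

Put $G=\sum_{|j|\le J}\partial^{J-j}e_j(H-J)\in\mathcal A$. Then $Gh_{n+J}=\sum_je_j(n)h_{n+j}$, and (F2) gives $KG=\theta K\partial^J$. Compare the highest powers of $x$ at infinity, using $K=q(\partial)+O(1/x)$. The part of $G$ of highest degree in $x$ must be $cx^\ell\partial^J$, where $cx^\ell$ is the leading term of $\theta$. Lemma 7.1(3) applies.

*Order $d+1$.* If $L$ has order $d+1$, then $\Lambda$ is linear, so $H$ preserves $\ker K\subset\mathbb C[x]$. On $\mathbb C[x]$ the operator $H$ is diagonal with distinct eigenvalues. Hence $\ker K$ is spanned by some $h_{k_1},\dots,h_{k_N}$ with $k_1>\dots>k_N$, and (5.3) holds.

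The partition $\lambda_i=k_i-N+i$ has size $\deg{\rm Wr}(h_{k_1},\dots,h_{k_N})$. Comparing the $1/x$ terms in the coefficient of $\partial^{N-1}$ in $K$ shows that this degree is $-A^\top B$. That equals $N$, by taking the trace of $[X,Z]=I+BA^\top$.

Conversely, if (5.3) holds, then $H$ preserves $\ker K$, and $KH=LK$ defines an operator $L$ of order $d+1$. $\blacksquare$

**Remark 7.3.** The implications from (a) follow the usual bispectral Darboux method [1]. Instances at the Gaussian time appear in [8, 12], and Hermite-type examples with higher order operators appear in [9, 13]. The converse implications make the criterion exact.

At the Gaussian time, the second sequence of [14] is generated by $\psi_{\mathcal X^\flat}$, so it satisfies (b) or (c) exactly when $X$ is nilpotent. In the example of [14, Section 7.1], $Z$ is nilpotent and $\det X=3t$. For $t\neq0$, therefore, one of its two sequences satisfies (b) and (c) and the other satisfies neither.

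The same lemma shows that the dual functions are forced.

**Proposition 7.4.** *Let $\omega$ be the weight of Lemma 3.3, and let $F=\tau^{-1}\sum_{k<d}a_k\omega^{(k)}$ with polynomials $a_k$. If $\int Fg_n\,dx=0$ for all $n$ along some fixed paths, then every $a_k$ is zero.*

*Proof.* Since $K^\dagger\tau\in\mathcal A$, Lemma 7.1(2) gives $\tau q(\partial)^J=KG$. The operator $q(\partial)^J$ maps $\mathbb C[x]$ onto itself, so $\tau\mathbb C[x]$ lies in the span of the $g_n$. Thus $\sum a_k\omega^{(k)}$ integrates to zero against every polynomial. By its superexponential decay, it also integrates to zero against $e^{xz}$. This says that
$$\sum_{k<d}a_k(\partial_z)\bigl((-z)^ke^{-P(z)}\bigr)=0.$$
If $a_k\neq0$, the $k$-th term is $e^{-P}$ times a polynomial of degree $k+d\deg a_k$. These degrees are distinct modulo $d$, so no cancellation is possible. $\blacksquare$

## 8 Concluding remarks

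The banded matrix $\Omega$ found in [14] belongs to the Calogero–Moser matrices rather than to the Hermite weight. It is the matrix of products for every admissible weight, and in particular at every finite nonzero choice of higher times (Theorem 5.1). The feature of the Gaussian used in [14] is that the dual wave function is the weight multiplied by another wave function. Theorem 6.2 shows that the Laguerre weight shares this feature.

Some cases remain open. The Bessel family was treated only for the flow $t_2$, and for integer $\alpha$ only under the hypothesis of Remark 6.3. We have not determined whether its diagonal cases exhaust the exceptional Laguerre polynomials. Theorem 7.2 was proved only for scalar wave functions and finitely many times. We do not know a corresponding result for the Jacobi weight.

## References

[1] Bakalov B., Horozov E., Yakimov M., Bispectral algebras of commuting ordinary differential operators, *Comm. Math. Phys.* **190** (1997), 331–373.

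[2] Bergvelt M., Gekhtman M., Kasman A., Spin Calogero particles and bispectral solutions of the matrix KP hierarchy, *Math. Phys. Anal. Geom.* **12** (2009), 181–200.

[3] Bonneux N., Hamaker Z., Stembridge J., Stevens M., Wronskian Appell polynomials and symmetric functions, arXiv:1812.01864.

[4] Chalykh O., Silantyev A., KP hierarchy for the cyclic quiver, *J. Math. Phys.* **58** (2017), 071702, arXiv:1512.08551.

[5] Douak K., The relation of the $d$-orthogonal polynomials to the Appell polynomials, *J. Comput. Appl. Math.* **70** (1996), 279–295.

[6] Feigin M.V., Hallnäs M.A., Veselov A.P., Baker–Akhiezer functions and generalised Macdonald–Mehta integrals, arXiv:1210.5270.

[7] Gómez-Ullate D., Kamran N., Milson R., An extended class of orthogonal polynomials defined by a Sturm–Liouville problem, *J. Math. Anal. Appl.* **359** (2009), 352–367.

[8] Gómez-Ullate D., Kasman A., Kuijlaars A.B.J., Milson R., Recurrence relations for exceptional Hermite polynomials, *J. Approx. Theory* **204** (2016), 1–16.

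[9] Grünbaum F.A., Haine L., Horozov E., On the Krall–Hermite and the Krall–Bessel polynomials, *Int. Math. Res. Not.* (1997), no. 19.

[10] Haese-Hill W.A., Hallnäs M.A., Veselov A.P., Complex exceptional orthogonal polynomials and quasi-invariance, *Lett. Math. Phys.* **106** (2016), 583–606.

[11] Horozov E., Vector orthogonal polynomials with Bochner's property, arXiv:1609.06151.

[12] Kasman A., Milson R., The adelic Grassmannian and exceptional Hermite polynomials, *Math. Phys. Anal. Geom.* **23** (2020), 40.

[13] Kasman A., Milson R., Exceptional Krall polynomials, arXiv:2510.17571.

[14] Kasman A., Milson R., Gekhtman M., Orthogonality with respect to the Hermite product, KP wave functions, and the bispectral involution, *SIGMA* **22** (2026), 036, arXiv:2511.11813.

[15] Loureiro A.F., Van Assche W., Threefold symmetric Hahn-classical multiple orthogonal polynomials, arXiv:1901.01121.

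[16] Paluso L., Kasman A., Exceptional Hermite polynomials and Calogero–Moser pairs, arXiv:2507.21935.

[17] Wilson G., Bispectral commutative ordinary differential operators, *J. Reine Angew. Math.* **442** (1993), 177–204.

[18] Wilson G., Collisions of Calogero–Moser particles and an adelic Grassmannian, *Invent. Math.* **133** (1998), 1–41.
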